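\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lemme}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{\normalsize\textbf{NEAR-CRITICAL CONNECTIVITIES OF THE METRIC\\ GAUSSIAN FREE FIELD, UP TO CONSTANTS}}
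\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the finite clusters of the excursion set above height $a$ of the Gaussian free field on the cable system of $\Z^d$. For every $d\ge5$ we determine the tail of their radius and the truncated two-point function up to multiplicative constants that depend neither on the distance nor on $a\in[-1,1]$. This describes the whole crossover from the critical power laws to Ornstein--Zernike decay, below, at and above the upper-critical dimension. The restriction to $d\ge5$ is necessary. For $d=4$ we exhibit an additional polynomial decay, and for $d=3$ we compute the second-order term in the exponent, in both cases uniformly near the critical point.
\end{abstract}

\section{Introduction}

Close to a continuous phase transition, connection probabilities should follow the critical power laws up to a correlation length and decay exponentially beyond it. Most rigorous versions of this picture lose a constant in the exponent. They therefore determine the probability only up to a factor that grows exponentially with the distance. This article removes that loss, on $\Z^d$ with $d\ge5$, for the model studied by Drewitz, Pr\'evost and Rodriguez in \cite{DPR}.

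Let $\widetilde\Z^d$, $d\ge3$, be the cable system of $\Z^d$ with unit weights, drawn as a subset of $\R^d$. Let $\varphi$ be the Gaussian free field on $\widetilde\Z^d$. On the vertices, its covariance $g$ is the Green function of the walk that crosses each edge at rate one. Write $\mathcal K^a$ for the set of vertices connected to $0$ in $\{\varphi\ge a\}$, and $\rad(\mathcal K^a)=\sup_{x\in\mathcal K^a}|x|_\infty$. We are interested in
\begin{equation}
\psi(a,r)=\P\big(r\le\rad(\mathcal K^a)<\infty\big),\qquad
\tau_a^{\tr}(0,x)=\P\big(x\in\mathcal K^a,\ \mathcal K^a\text{ bounded}\big).
\end{equation}
Both quantities are understood at the critical height $a=0$. Lupu's formula \cite{Lupu} gives $\tau_0^\tr(0,x)\asymp|x|^{2-d}$, where $|\cdot|$ is the Euclidean norm. Moreover, for $r\ge1$,
\begin{equation}\label{eq:crit}
\psi(0,r)\asymp
\begin{cases}
r^{-(d-2)/2},&d\le5,\\
r^{-2}(\log er)^{1/2},&d=6,\\
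r^{-2},&d\ge7.
\end{cases}
\end{equation}
After first bounds in \cite{DW,DPR}, this was proved for $d\ne6$ by Cai and Ding \cite{CD1,CD2}, and independently for $d=3$ in \cite{DPRlow}. The case $d=6$ is due to Gao \cite[Theorem 1.1]{Gao} and is also announced in \cite{RSZ}. For $0<|a|\le1$, the scale at which $\psi(0,\cdot)$ has order $|a|$ is
\begin{equation}\label{eq:xi}
\xi=\xi(a)=
\begin{cases}
|a|^{-2/(d-2)},&d\le5,\\
|a|^{-1/2}(\log (e/|a|))^{1/4},&d=6,\\
|a|^{-1/2},&d\ge7.
\end{cases}
\end{equation}

Theorem 1.4 of \cite{DPR} compares $\psi$ and $\tau^\tr$ with their critical values. It identifies $\xi$ as the correlation length when $d=3$. For $d\ge4$ it gives only $\psi(a,r)\le\psi(0,r)e^{-ca^2r}$, and the same for $\tau^\tr$. For $d=4$, the upper bound on $\tau^\tr$ was brought to the scale $\xi$, up to logarithms, in \cite{DPRarm}. Our main result is the following.

\begin{The}[$d\ge5$]\label{T:main}
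For every $0<|a|\le1$ there is a norm $|\cdot|_a$ on $\R^d$, with $|x|_a\asymp|x|/\xi$, such that for all $r\ge1$ and $x\in\Z^d\setminus\{0\}$,
\begin{align}
\psi(a,r)&\asymp\psi(0,r\wedge\xi)\,e^{-r|e_1|_a},\label{eq:mainpsi}\\
\tau_a^\tr(0,x)&\asymp\tau_0^\tr(0,x)\Big(1+\frac{|x|}{\xi}\Big)^{\frac{d-3}2}e^{-|x|_a}.\label{eq:maintau}
\end{align}
The implicit constants depend only on $d$.
\end{The}

For $|x|\ge\xi$, the right-hand side of \eqref{eq:maintau} has order $\xi^{2-d}(|x|/\xi)^{-(d-1)/2}e^{-|x|_a}$. This is Ornstein--Zernike decay, with the correct dependence of the amplitude on $a$. Summing over $x$ shows that the truncated mean cluster size has order $\xi^2$. For $d=5$ this confirms the values $\nu_c=2/3$ and $\gamma=4/3$ given by the formulas in \cite[Table 1]{DPR}.

At a fixed parameter, Ornstein--Zernike decay is classical for short-range models; see \cite{CI} for percolation and \cite{IV} for self-attractive walks. Estimates that are uniform near criticality were obtained by D'Alimonte and Manolescu \cite{DM} for planar random-cluster models, and by Liu and Slade \cite{LS} for percolation and self-avoiding walk in high dimensions. Theorem~\ref{T:main} concerns a model with polynomial correlations, and it includes two dimensions, five and six, which are neither planar nor mean-field.

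In the two remaining dimensions the long-range correlations change the answer.

\begin{The}\label{T:low}
Let $0<|a|\le1$.

\emph{(i)} If $d=4$, the rate $\mu(a)=-\lim_{r\to\infty}r^{-1}\log\psi(a,r)$ satisfies $\mu(a)\asymp1/\xi$, and
\begin{equation}\label{eq:d4}
\psi(a,r)\le C\psi(0,\xi)\,(r/\xi)^{-c}\,e^{-\mu(a)r}\quad\text{for all }r\ge\xi .
\end{equation}

\emph{(ii)} If $d=3$ and $\lambda=r/\xi\ge C$, then
\begin{equation}\label{eq:d3}
-\log\frac{\psi(a,r)}{\psi(0,r)}=\frac{\pi\lambda}{\log\lambda-2\log\log\lambda+O(1)},
\end{equation}
where the $O(1)$ is uniform in $a$ and $r$. The same holds for $\tau_a^\tr(0,x)/\tau_0^\tr(0,x)$, with $r=|x|$.
\end{The}

By (i), the analogue of \eqref{eq:mainpsi} is false for $d=4$. We do not prove a lower bound matching \eqref{eq:d4}. In (ii), the leading term $\pi\lambda/\log\lambda$ was known for the two-point function, in another normalization of $g$; see \cite{DPRarm,DPRlow}, which build on \cite{GRS,Pre}. The correction $2\log\log\lambda$ comes from confining the cluster to a tube of width $\xi\log^2\lambda$.

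We now describe the proof of Theorem~\ref{T:main}. Both observables can be expressed through a random walk killed on the infinite cluster of $\{\varphi>-a\}$. Averaging over the field makes this walk self-attractive. We show, following van den Berg, H\"aggstr\"om and Kahn \cite{BHK}, that the weight of a path is log-supermodular. It can therefore be expanded over time intervals with non-negative coefficients, as is done for the polaron in \cite{MV,BP}. This gives an exact renewal equation at scale $\xi$.

The main difficulty is to show that renewals are frequent, uniformly in $a$. Local surgery on the lattice is not available, because its cost would depend on $a$. Instead we take two copies of the loop soup and exchange them across hyperplanes. Under the relevant measure, the recombined soups are dominated by a critical one, so the cost of an exchange can be bounded using critical estimates. One exchange shows that the renewal steps have bounded mean. Many exchanges and a parity argument give a weak tail bound, which we then upgrade to a bound on the transverse variance.

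The article is organized as follows. Section~\ref{S:rep} sets up the random walk representation, and Section~\ref{S:scale} collects estimates at scale $\xi$. Section~\ref{S:ren} derives the renewal equation. The exchange argument is in Section~\ref{S:dec}, and it is applied to the renewal steps in Section~\ref{S:irr}. Both theorems are proved in Section~\ref{S:den}.

Constants $c,C\in(0,\infty)$ may change from line to line and depend only on $d$, unless indicated otherwise. Numbered constants are fixed, and $f\asymp f'$ means $cf\le f'\le Cf$.

\section{A random walk representation}\label{S:rep}

From now on $0<a\le1$, $u=a^2/2$ and $\nu=d-2$. By \eqref{eq:crit} and \eqref{eq:xi},
\begin{equation}\label{eq:scale}
\psi(0,\xi)\asymp a,\qquad u\xi^\nu\ge c .
\end{equation}
We write $B(x,r)$ for the Euclidean ball in $\widetilde\Z^d$. The sets $A,B,F,K,\Sigma$ below are compact subsets of $\widetilde\Z^d$ with finitely many components.

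Let $e_K$, $h_K=ge_K$ and $\capa(K)$ denote the equilibrium measure, the hitting probability and the capacity of $K$. The capacity is also the mass, under the interlacement intensity, of the trajectories that meet $K$. Hence $\mathfrak m(K,K')=\capa(K)+\capa(K')-\capa(K\cup K')$ is the mass of those meeting both $K$ and $K'$, and
\begin{equation}\label{eq:m}
\langle e_K,h_{K'}\rangle\le\mathfrak m(K,K')\le2\capa(K)\capa(K')\sup_{K\times K'}g .
\end{equation}
We also use the following near-additivity. Suppose that $\capa(K_i)\ge\kappa$ and $\kappa\sum_{i'\ne i}\sup_{K_i\times K_{i'}}g\le C$ for all $i\le n$. Then the measure $c\kappa\sum_ie_{K_i}/\capa(K_i)$ has potential at most one, so that
\begin{equation}\label{eq:add}
\capa(K_1\cup\dots\cup K_n)\ge c\kappa n .
\end{equation}

Let $\cL$ be the loop soup of intensity $1/2$ on $\widetilde\Z^d$, and let $\mathcal I^u$ be an independent interlacement at level $u$. By \cite{Lupu,Sz,DPRcap}, they can be coupled with a field $\phi$ distributed as $\varphi+a$ in the following way. Their total occupation field is $\phi^2/2$, and the clusters formed by loops and trajectories are the sign clusters of $\phi$. The unbounded clusters are positive, and the bounded ones carry independent uniform signs. In particular $\psi$ and $\tau^\tr$ are even in $a$, which is why we may take $a>0$.

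For open $D$, let $\P^D$ govern the soup and the free field in $D$, with Green function $g_D$. Let $\cC$ be the closure of the union of the unbounded clusters. Given $\cC$ and $\phi|_\cC$, the configuration in $D=\cC^{\mathsf c}$ has law $\P^D$.

Let $K_A$ be the closure of the union of $A$ and the clusters of $\cL$ that meet $A$. Define
\begin{equation}
W(A)=W_a(A)=\P(A\cap\cC=\emptyset)=\E\big[e^{-u\capa(K_A)}\big],\qquad\Phi(A)=-\log W(A).
\end{equation}
Let $\P_A$ be the law of $\cL$ given $A\cap\cC=\emptyset$. Its density $e^{-u\capa(K_A)}/W(A)$ is decreasing in $\cL$. By Harris' inequality for Poisson processes, $\P_A$ is dominated by $\P$, and $\Phi$ is subadditive. Put
\[
I(A,B\,|\,\Sigma)=\log\frac{W(A\cup\Sigma\cup B)\,W(\Sigma)}{W(A\cup\Sigma)\,W(\Sigma\cup B)} .
\]
The next lemma and its proof are adapted from \cite{BHK}.

\begin{Lemme}\label{L:bhk}
One has $I(A,B\,|\,\Sigma)\ge0$. If $\Sigma\subset F$, then $K_\Sigma$ under $\P_\Sigma$ is stochastically dominated by $K_F$ under $\P_F$.
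\end{Lemme}

\begin{proof}
We first show that $K_\Sigma$ is positively associated under $\P_\Sigma$. Consider the following Markov chain on sets $K\supset\Sigma$. Given $K$, build $\cC$ from those elements of a fresh copy of $(\cL,\mathcal I^u)$ that avoid $K$. Then build the next $K_\Sigma$ from those loops of a fresh soup that avoid $\cC$. By the restriction property of Poisson processes, these are the two conditional laws under $\P(\,\cdot\,|\,\Sigma\cap\cC=\emptyset)$. So the law of $K_\Sigma$ under $\P_\Sigma$ is stationary.

With positive probability, the unrestricted fresh $\cC$ avoids a large ball and the unrestricted fresh $K_\Sigma$ lies in that ball. The new state then does not depend on the old one, so the chain converges in total variation. Its state at any time is decreasing in the fresh samples of the first kind and increasing in those of the second kind. Harris' inequality gives positive association.

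Now let $f_A(K)$ be the probability that $A\cap\cC=\emptyset$, given $\Sigma\cap\cC=\emptyset$ and $K_\Sigma=K$. It is increasing in $K$, and $f_{A\cup B}\ge f_Af_B$ by Harris' inequality. Hence $\E_\Sigma[f_{A\cup B}]\ge\E_\Sigma[f_A]\,\E_\Sigma[f_B]$, which is the first claim. The law of $K_\Sigma$ under $\P_F$ has density proportional to $f_F$ with respect to its law under $\P_\Sigma$. Since $K_\Sigma\subset K_F$, the second claim follows.
\end{proof}

Let $X$, under $P_x$, be the walk that crosses each edge at rate one. It is the trace on $\Z^d$ of the cable diffusion, with the local time on the vertices as its clock. Let $\cR[s,t]$ be the set covered by the diffusion between the times $s$ and $t$ of this clock. It consists of the edges crossed by $X$ and of excursions into adjacent edges. The law of these excursions depends only on the time spent at each vertex, so $(X,\cR)$ is reversible. Set
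\[
w_t(x)=E_0\big[W(\cR[0,t]);\,X_t=x\big],\qquad G(x)=\int_0^\infty w_t(x)\,dt=\E\big[g_{\cC^{\mathsf c}}(0,x)\big].
\]
Lupu's formula in $D=\cC^{\mathsf c}$ reads $\tau_a^\tr(0,x)=\pi^{-1}\E\big[\arcsin\big(g_D(0,x)/\sqrt{g_D(0,0)g_D(x,x)}\big)\big]$. For $x\neq 0$, a last-exit decomposition gives $g_D(0,x)\le g_D(x,x)\sum_{y\sim x}g_D(0,y)$, and likewise with $0$ and $x$ exchanged. Therefore
\begin{equation}\label{eq:tauG}
cG(x)\le\tau_a^\tr(0,x)\le\sum_{y\sim x}G(y),\qquad x\ne0 .
\end{equation}

For the radius we use the harmonic representation of the one-arm probability from \cite{CD2}; see also \cite{Gao,RSZ}. Let $H\subset\Z^d$, with hitting time $\sigma_H$. Write $x\leftrightarrow H$ if the sign cluster of $x$ meets $H$, and put
\[
\Psi_D(x)=\E^D[\varphi_x^-;\,x\leftrightarrow H],\qquad\Psi(x)=\E[\phi_x^-;\,x\leftrightarrow H]=\E[\Psi_{\cC^{\mathsf c}}(x)] .
\]

\begin{Lemme}\label{L:arm}
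One has $\Psi_D(x)\asymp g_D(x,x)^{1/2}\,\P^D(x\leftrightarrow H)$ and $\Psi(x)\asymp\P(\phi_x<0,\,x\leftrightarrow H)$. For a finite stopping time $\sigma\le\sigma_H$ and $\cR=\cR[0,\sigma]$,
\begin{align}
\Psi_D(x)&\le E_x\big[\Psi_D(X_\sigma);\,\cR\subset D\big],\label{eq:sub}\\
\Psi(x)&\ge E_x\big[W(\cR)\,\P(K_\cR\cap H=\emptyset)\,\Psi(X_\sigma)\big].\label{eq:super}
\end{align}
\end{Lemme}

\begin{proof}
By monotone convergence we may assume that $H$ is finite. Given the local time $l=\varphi_x^2/2$, the loops through $x$ consist of a Poisson process of excursions with intensity proportional to $l$, independent of the other loops. So $\P^D(x\leftrightarrow H\,|\,l)$ is increasing and concave in $l$. This gives the first comparison and the upper bound in the second. The lower bound in the second is the FKG inequality for $\phi$.

Let $\mathcal P$ be the closure of the union of the positive clusters that meet $H$. By symmetry and because $\varphi$ is centered, $\Psi_D(x)=\E^D[\varphi_x;x\in\mathcal P]=-\E^D[\varphi_x;x\notin\mathcal P]$. The strong Markov property for $\mathcal P\cup H$ then gives
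\[
\Psi_D(x)=\E^D\otimes E_x\big[\varphi^-(X_{\sigma_H});\ \sigma_H<\infty,\ \cR[0,\sigma_H]\subset D\setminus\mathcal P\big].
\]
Dropping the condition $\cR\cap\mathcal P=\emptyset$ yields \eqref{eq:sub}.

Averaging over $D=\cC^{\mathsf c}$ gives the same formula for $\Psi$, with $\phi$ in place of $\varphi$ and with the walk avoiding $\cC\cup\mathcal P$. This set is increasing in $\phi$. The FKG inequality therefore separates the parts of the walk before and after $\sigma$. Finally, by Harris' inequality, $\cR$ avoids $\cC\cup\mathcal P$ with probability at least $W(\cR)\P(K_\cR\cap H=\emptyset)$.
\end{proof}

For the half-space $H=H_r=\{x:x_1\ge r\}$, lattice symmetry gives $\Psi(0)\asymp\psi(a,r)$. Since $\P^D(x\leftrightarrow H)$ is increasing in $D$, \eqref{eq:sub} and \eqref{eq:scale} yield
\begin{equation}\label{eq:psiup}
\psi(a,r)\le Ca\,E_0\big[W(\cR[0,\sigma_{H_{r-\xi}}])\big],\qquad r\ge\xi .
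\end{equation}
Also, $\psi(a,r)=\frac12\E[e^{-u\capa(K_{\{0\}})};\rad(K_{\{0\}}\cap\Z^d)\ge r]$, and $\P(\capa(K_{\{0\}})>t)\le Ct^{-1/2}$ by \cite[Corollary 1.3]{DPR}. Taking $t=C\psi(0,r)^{-2}$, we get
\begin{equation}\label{eq:window}
\tfrac12\psi(0,r)\exp\big\{-Ca^2/\psi(0,r)^2\big\}\le\psi(a,r)\le\psi(0,r).
\end{equation}

\section{Estimates at the critical scale}\label{S:scale}

In this section and the next, $d\ge4$. We divide the walk into \emph{blocks} of duration $\xi^2$. Write $S_n=X_{n\xi^2}$ and $\gamma[i,j]=\cR[i\xi^2,j\xi^2]$ for $i<j$, with $\gamma[i,i]=\emptyset$ and $\gamma_i=\gamma[i-1,i]$.

Let $\zeta=\nu/2$ if $d\le5$, and $\zeta=7/4$ if $d\ge6$. Let $q(A)$ be the least number such that, for all $k\ge1$,
\begin{equation}\label{eq:q}
\begin{split}
\P(A\text{ meets a cluster of $\cL$ of diameter at least }k\xi)&\le q(A)k^{-\zeta},\\
1-W_{a/k}(A)&\le q(A)k^{-1/2}.
\end{split}
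\end{equation}
The function $q$ is increasing and subadditive. Jensen's inequality gives $W_a\ge W_{a/k}^{k^2}$. Hence the second line of \eqref{eq:q} implies
\begin{equation}\label{eq:qcons}
\P(u\capa(K_A)>t)\le Cq(A)t^{-1/4}\ \ (t\ge1),\qquad\Phi(A)\le C(1+q(A))^4 .
\end{equation}

\begin{Lemme}\label{L:block}
\emph{(i)} For $M\ge1$, $\frac12\le t\le2\xi^2$ and $|x|\le M\sqrt t$, one has $w_t(x)\ge c(M)t^{-d/2}$.

\emph{(ii)} If $d\le5$, then $q(B(0,\rho\xi))\le C\rho^\zeta$ for $\rho\ge1$. If $d\ge6$, then $E_0[e^{cq(\gamma_1)}]\le C$.
\end{Lemme}

\begin{proof}
We use the following observation twice. Let $f\geq 0$ be increasing, subadditive and translation invariant, with $f(B(0,2))\le C$ and $P_0(f(\cR[0,c\xi^2])\le C)\ge c$. Then $f(\cR[0,2\xi^2])$ has a bounded exponential moment. Indeed, cut the path each time the value of $f$ on the current piece exceeds $C$. Then $f$ is bounded on each piece, and each piece lasts at least $c\xi^2$ with conditional probability at least $c$.

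(i) By \eqref{eq:psiup} and \eqref{eq:window} with $r=2\xi$, we have $E_0[W(\cR[0,\sigma_{H_\xi}])]\ge c$. So the observation applies to $\Phi$. It follows that $P_0(\Phi(\cR[0,t/2])>y,\,X_t=x)\le Cy^{-1}t^{-d/2}$, and by reversibility the same holds for $\cR[t/2,t]$. Since $P_0(X_t=x)\ge c(M)t^{-d/2}$, it suffices to take $y$ large.

(ii) For $3\le d\le5$, \cite[Theorem 1.2]{CD2} states that
\begin{equation}\label{eq:cross}
\P\big(K_{B(0,r)}\not\subset B(0,r')\big)\le C(r/r')^{\nu/2},\qquad1\le r\le r' .
\end{equation}
This gives the first line of \eqref{eq:q} for $A=B(0,\rho\xi)$. It also gives $1-W_{a/k}(A)\le C(\rho/y)^\zeta+Ck^{-2}y^\nu$ for all $y\ge1$, and we take $y^\zeta=k^{1/2}$.

Now let $d\ge6$. Consider first a finite set of vertices $A=\{x_1,\dots,x_n\}$. Put $K_i=K_{\{x_1,\dots,x_{i-1}\}}$, $D_i=K_i^{\mathsf c}$ and
\[
\varepsilon_i=\big(\capa(K_i\cup\{x_i\})-\capa(K_i)\big)^{1/2}=\frac{1-h_{K_i}(x_i)}{g_{D_i}(x_i,x_i)^{1/2}} ,
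\]
which is zero if $x_i\in K_i$. The variable $\varepsilon_i$ is bounded, and it is decreasing in $\cL$ by submodularity of the capacity.

At a height $b\le1$, condition on $K_i$ and on $K_i\cap\cC=\emptyset$. If $x_i\notin K_i$, then $\phi_{x_i}$ is Gaussian with mean $b(1-h_{K_i}(x_i))$ and variance $g_{D_i}(x_i,x_i)$. The conditional probability that $x_i\in\cC$ equals the conditional mean of $\sgn\phi_{x_i}$, so it has order $b\varepsilon_i$. A union bound gives $1-W_b(A)\le Cb\sum_i\E[\varepsilon_i]$. On the other hand, conditioning on $K_i\cap\cC=\emptyset$ increases the mean of $\varepsilon_i$, whence $W_a(A)\le\prod_i(1-ca\E[\varepsilon_i])$. Thus
\begin{equation}\label{eq:charge}
a\sum_i\E[\varepsilon_i]\le C\Phi(A),\qquad1-W_{a/k}(A)\le C\Phi(A)/k .
\end{equation}

Let $R=k\xi/10\ge10$ and let $\sigma$ be the exit time of $B(x_i,R)$. From $x_i$, the walk reaches a neighbor $y$ within $D_i$ with probability at most $Cg_{D_i}(x_i,x_i)$. Moreover $E_y[h_{K_i}(X_\sigma)]\le CR^{-\nu}\capa(K_i)$. Hence
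\[
P_{x_i}(\cR[0,\sigma]\subset D_i)\le1-h_{K_i}(x_i)+Cg_{D_i}(x_i,x_i)R^{-4}\capa(K_i).
\]
By Lemma~\ref{L:arm}, the cluster of $x_i$ in $D_i$ therefore leaves $B(x_i,3R)$ with conditional probability at most $C\psi(0,R)(\varepsilon_i+R^{-4}\capa(K_i))$. We sum this over $i$, on the events $\{u\capa(K_i)\le k^4\}$. By \eqref{eq:charge}, these events all hold except with probability $C\Phi(A)k^{-2}$. By \eqref{eq:crit} we have $\psi(0,R)\le Cak^{-15/8}$ and $a\xi^2\ge c$. We obtain
\begin{equation}\label{eq:vertexarm}
\P(A\text{ meets a cluster of diameter at least }k\xi)\le Ck^{-15/8}\big(\Phi(A)+n\xi^{-2}\big).
\end{equation}
This is trivially true if $k\xi<100$.

Take for $A$ the set of vertices visited up to time $2\xi^2$. By the proof of (i), $E_0[\Phi(A)+n\xi^{-2}]\le C$. If $\gamma_1$ meets a cluster that contains a vertex, then with conditional probability at least $c$ the walk visits such a vertex within one more unit of time. Summing \eqref{eq:charge} and \eqref{eq:vertexarm} over dyadic $k$ thus gives $E_0[q(\gamma_1)]\le C$. Now apply the observation to $q$.
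\end{proof}

The next lemma shows that a block has a good chance to generate capacity of order $1/u$.

\begin{Lemme}\label{L:fat}
There are $c_1>0$ and $C_1\geq 1$ such that, with $P_0\otimes\P$-probability at least $c_1$, one has $K_{\gamma_1}\subset B(0,C_1\xi)$ and $u\capa(K_{\gamma_1})\ge c_1$.
\end{Lemme}

\begin{proof}
Write $K=K_{\{0\}}$ and $\vartheta=\E[\sgn\phi_0]\in[0,1-c]$. Here $\varphi$ is the field coupled to $\cL$ at height zero. Gaussian integration by parts gives $\E[|\phi_0|\phi_x]=a\E|\phi_0|+\vartheta g(0,x)$. The event $0\in\cC$ contributes $g(0,x)+a^2-G(x)$ to the left-hand side. By the Markov property and sign symmetry, its complement contributes $a\E[|\phi_0|(1-h_K(x));0\notin\cC]$. Since $\E[\phi_0;0\in\cC]=a$, we find
\[
g(0,x)-G(x)=\vartheta g(0,x)+a\E\big[|\varphi_0|\,h_K(x)\,e^{-u\capa(K)}\big].
\]
Differentiating $\E|\phi_0|-a=\E[|\varphi_0|e^{-u\capa(K)}]$ in $a$ gives $a\E[|\varphi_0|\capa(K)e^{-u\capa(K)}]=1-\vartheta$. By Lemma~\ref{L:arm}, the event $K\not\subset B(0,M\xi)$ contributes at most $C\psi(0,M\xi)/a$ to this. That is less than half of the total for a large constant $M$. Hence $g(0,x)-G(x)\ge cg(0,x)$ for $|x|\ge2M\xi$.

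Summing over $2M\xi\le|x|\le4M\xi$, we get for every $T>0$
\[
c\xi^2\le T\,P_0\otimes\P(\cR[0,T]\cap\cC\ne\emptyset)+C\xi^dT^{1-d/2}.
\]
Take $T=C\xi^2$ and use a union bound over blocks. This gives $E_0[1-W(\gamma_1)]\ge c$, so $u\capa(K_{\gamma_1})\ge c$ with probability at least $c$. By Lemma~\ref{L:block}(ii), the event $K_{\gamma_1}\not\subset B(0,C_1\xi)$ has arbitrarily small probability when $C_1$ is large.
\end{proof}

Call the position $z=X_t$ at a stopping time $t$ \emph{fat} if $\cR[t,t+\xi^2]$ lies in $B(z,C_1\xi)$ and, together with the loops contained in this ball, generates a cluster of capacity at least $c_1/u$. Consider stopping times whose positions are at mutual distance at least $3C_1\xi$. The balls are disjoint, and each outcome is decided before the next stopping time. So the indicators of fatness dominate independent Bernoulli$(c_1)$ variables.

We apply this as follows. Fix an integer $m\ge1$. Put $\rho=3C_1m^{2/(d\nu)}$ and $s=\lceil Cm^{2/\nu}\rceil$, with $C$ large. Let $V\subset V'$ be regions with $\dist(V,(V')^{\mathsf c})\ge C\sqrt s\,\xi$. The \emph{marks} are the successive positions of $X$ in $V'$ at distance more than $\rho\xi$ from all earlier marks. A \emph{run} begins at the first visit to $V$ after the previous run. It ends after time $s\xi^2$, or earlier upon leaving $V'$. Consider three exceptional events:
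\begin{itemize}
\item[(F1)] there are at least $m$ marks, and fewer than $c_1m/2$ of the first $m$ are fat;
\item[(F2)] $4m$ runs are completed before the $(m+1)$-st mark appears;
\item[(F3)] $d\ge6$, and the sum of $q$ over the ranges of the first $4m$ runs exceeds $Cms$.
\end{itemize}
Given $e$ pairs $(V,V')$, with the regions $V'$ at mutual distance more than $3C_1\xi$, we claim that for each $i\leq 3$,
\begin{equation}\label{eq:exc}
P_0\otimes\P\big(\text{(F$i$) occurs for all $e$ pairs}\big)\le \exp\{-cem\}.
\end{equation}
To see this, order the relevant marks or runs of all pairs in time and apply Chernoff's bound. Runs of different pairs do not overlap. For (F2), a run begun with at most $m$ marks creates a new mark with conditional probability at least $1/2$, because $m\rho^ds^{-d/2}$ is small. For (F3), the value of $q/s$ on a run has a bounded exponential moment by Lemma~\ref{L:block}(ii).

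Suppose that none of (F1)--(F3) occurs. Then, for each $n$, one of the following holds:
\begin{itemize}
\item[(A1)] the part of $K_{\gamma[0,n]}$ within distance $C_1\xi$ of $V'$ has capacity at least $cm/u$;
\item[(A2)] up to time $n\xi^2$, the visits of $X$ to $V$ lie in $m$ balls of radius $\rho\xi$ and take place during the first $4m$ runs.
\end{itemize}
Indeed, if there are more than $m$ marks by time $n\xi^2$, then \eqref{eq:add} applies to the fat ones among the first $m$, since $u^{-1}(\rho\xi)^{-\nu}m^{2/d}\le C$. Otherwise (A2) holds.

Define the \emph{size} of a set by $Z(A)=\diam(A)/\xi+q(A)^{1/\zeta}$.

\begin{Lemme}\label{L:apriori}
For all $n,y\ge0$,
\[
E_0[W(\gamma[0,n])]\le Ce^{-cn^{\nu/d}},\qquad\sum_{n\geq 1}E_0\big[W(\gamma[0,n]);\,Z(\gamma[0,n])\ge y\big]\le Ce^{-cy}.
\]
\end{Lemme}

\begin{proof}
Take $V=V'=\R^d$ and $m=\lfloor cn^{\nu/d}\rfloor$, so that $4ms<n$. Then (A2) is impossible, and the first bound follows.

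Next, test fatness at the first times at which $|X|\ge4iC_1\xi$, for $i\ge1$. Since $\sum_ii^{-\nu}<\infty$, \eqref{eq:add} gives $E_0[W(\gamma[0,n]);\diam\gamma[0,n]\ge y\xi]\le Ce^{-cy}$. The geometric mean of this and the first bound is summable in $n$. For $d\le5$ this suffices, by Lemma~\ref{L:block}(ii).

For $d\ge6$, the event $q(\gamma[0,n])\ge y^\zeta$ has probability at most $Ce^{-cy^\zeta}$ if $n\le cy^\zeta$. Larger $n$ are covered by the first bound, because $\zeta\nu/d>1$.
\end{proof}

\section{The renewal equation}\label{S:ren}

Fix a path of $n$ blocks and write $W[i,j]=W(\gamma[i,j])$. For $1\le i<j\le n$, Lemma~\ref{L:bhk} shows that $\lambda_{ij}=I(\gamma_i,\gamma_j\,|\,\gamma[i,j-1])$ is non-negative. By telescoping,
\[
W[0,n]=\prod_iW(\gamma_i)\prod_{i<j}e^{\lambda_{ij}} .
\]
Declare each pair $(i,j)$ open with probability $1-e^{-\lambda_{ij}}$, independently. Call $t\in\{0,\dots,n\}$ a \emph{renewal time} if no open pair has $i\le t<j$. Given the path, the probability $p_t$ that $t$ is a renewal time, and the probability $p_{t,t'}$ that both $t<t'$ are, equal
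\begin{equation}\label{eq:pt}
p_t=\frac{W[0,t]\,W[t,n]}{W[0,n]},\qquad p_{t,t'}=p_tp_{t'}\,e^{I(\gamma[0,t],\gamma[t',n]\,|\,\gamma[t,t'])} .
\end{equation}

Let $J(\gamma[0,n])$ be $W[0,n]$ times the probability that $0$ and $n$ are the only renewal times. The renewal times cut a path into \emph{pieces}. For a given set of renewal times, its probability multiplied by $W[0,n]$ is the product of $J$ over the pieces. Consequently
\begin{equation}\label{eq:ren}
U:=\delta_0+\sum_{n\ge1}w_{n\xi^2}=\sum_{k\ge0}J^{*k},\qquad\text{where }J(x)=\sum_{n\ge1}E_0[J(\gamma[0,n]);\,S_n=x].
\end{equation}
Let $\upsilon$ be the uniform law on $\square=[-\xi,\xi]^d\cap\Z^d$. Lemmas~\ref{L:block}(i) and~\ref{L:apriori} give
\begin{equation}\label{eq:J}
J\ge w_{\xi^2}\ge c\upsilon,\qquad\sum_xU(x)e^{c|x|/\xi}\le C,\qquad\sum_xJ(x)\le1-c .
\end{equation}

Let $\cB_a$ be the set of linear forms $\ell$ on $\R^d$ with $\sum_xJ(x)e^{\ell(x)}\le1$. It is closed, convex and invariant under lattice symmetries. By \eqref{eq:J}, it contains the centered ball of radius $c/\xi$ and is contained in that of radius $C/\xi$. The norm in Theorem~\ref{T:main} is
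\[
|x|_a=\max_{\ell\in\cB_a}\ell(x)\asymp|x|/\xi .
\]

From now on we fix $\ell\in\partial\cB_a$ and call $\ell(x)$ the \emph{level} of $x$. All constants are uniform in $\ell$. Put $J_t=e^{t\ell}J$ and $U_t=e^{t\ell}U$. For $t\in[0,1]$, convexity shows that $J_t$ has mass at most $1-c(1-t)$. Decomposing at the first renewal point in a slab, we get
\begin{equation}\label{eq:slab}
U_t(y\le\ell\le y+1)\le U_t(|\ell|\le1)\le C,\quad\text{and hence}\quad U(\ell\ge y)\le Ce^{-y},\qquad y\in\R .
\end{equation}

\section{Decoupling at good levels}\label{S:dec}

In this section and the next, $d\ge5$. Let $V(j,k)=\{x:|\ell(x)-j|\le k\}$ and $\delta=1/20$. The \emph{width} of a set is the oscillation of $\ell$ on it. The parameter $M$ is always at least a large constant $M_0$.

An integer $j$ is \emph{$M$-good for a set} $F$ if, for all dyadic $k\ge M$,
\begin{gather}
q(F\cap V(j,k))\le k^{\zeta-\delta},\label{eq:G1}\\
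\P_F\big(u\capa(K_F\cap V(j,k))>k^{1+\delta}\big)\le k^{-\delta/2}.\label{eq:G2}
\end{gather}
By Lemma~\ref{L:bhk}, $j$ is then $M$-good for every subset of $F$. We call $j$ \emph{$M$-good for the path} $\gamma[0,n]$ if it is $M$-good for its range and, for the same $k$,
\begin{equation}\label{eq:G3}
\#\{i\le n:S_i\in V(j,k)\}\le k^{9/5}.
\end{equation}
A path is \emph{$N$-typical} if, for every $M\ge M_0$, at most $C_2M^{-\delta/2}N$ integers in $[0,N]$ fail to be $M$-good for it.

\begin{Lemme}\label{L:typ}
If $C_2$ is large, then $\sum_nE_0[W(\gamma[0,n]);\,\gamma[0,n]\text{ is not $N$-typical}]\le Ce^{-5N}$ for all $N\ge1$.
\end{Lemme}

\begin{proof}
Split the integers $i$ into residue classes modulo $20$. Applying \eqref{eq:add} in each class gives, for any $K$, any $k\geq 1$ and any $0<\kappa\le k^2$,
\begin{equation}\label{eq:count}
\#\{i:u\capa(K\cap V(ik,6k))\ge\kappa\}\le Cu\capa(K)/\kappa .
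\end{equation}

For dyadic $k\ge M_0$ and $0\le i\le N/k$, use the construction of Section~\ref{S:scale} with $m=\lceil k^{1+\delta}\rceil$, $V=V(ik,3k)$ and $V'=V(ik,5k)$. This is allowed since $\sqrt s\le Cm^{1/3}$. By \eqref{eq:exc}, the probability that a given exceptional event occurs for at least $C'N/m$ indices in a given class is at most $2^{N+1}e^{-c(C'N\vee m)}$. Choose $C'$ large and sum over $k$. Outside an event of probability $Ce^{-10N}$, at most $CN/m$ indices are then exceptional at each scale $k$.

Let $F=\gamma[0,n]$, and suppose in addition that $u\capa(K_F)\le10N$ and $\Phi(F)\le10N$. By \eqref{eq:count}, (A1) holds for at most $CN/m$ indices. Every remaining index satisfies (A2), and the number of block times spent in $V$ is then at most $Cms\le Ck^{7/4}$. Moreover $q(F\cap V(ik,2k))$ is at most $Cm\rho^{3/2}\le Cm^{6/5}$ if $d=5$, and at most $Cms\le Cm^{3/2}$ if $d\ge6$. So \eqref{eq:G1} and \eqref{eq:G3} hold at scale $k$ whenever $|j-ik|\le k$. They therefore fail for at most $CNk^{-\delta}$ levels in $[0,N]$.

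By Jensen's inequality, $\E_F[u\capa(K_F)]\le\Phi(F)\le10N$. By \eqref{eq:count}, the probabilities in \eqref{eq:G2} thus sum over $j$ to at most $CNk^{-\delta}$. So \eqref{eq:G2} fails at scale $k$ for at most $CNk^{-\delta/2}$ levels. Summing over dyadic $k\geq M$ shows that the path is $N$-typical.

Each term of the sum in the statement is therefore at most $Ce^{-10N}$. Take the geometric mean with the first bound of Lemma~\ref{L:apriori}.
\end{proof}

The following proposition is the core of the proof.

\begin{Prop}\label{P:swap}
Let $j_1<\dots<j_n$ be $M$-good for $F=A\cup\Sigma\cup B$. Suppose that $A\subset\{\ell<j_1\}$ and $B\subset\{\ell\ge j_n\}$.

\emph{(i)} If $n=1$, then $I(A,B\,|\,\Sigma)\le M^{13}$.

\emph{(ii)} If $n=\lceil e^{M^{14}}\rceil$ and the levels are at least $\Lambda=e^{M^{15}}$ apart, then $I(A,B\,|\,\Sigma)\le CM^{-\delta/2}$.
\end{Prop}

\begin{proof}
\emph{Step 1: the exchanges.} Let $\cJ=\{j_1,\dots,j_n\}$, and let $\cL^1,\cL^2$ be independent soups. The level of a loop is the minimum of $\ell$ on it. For $T\subset\cJ$, we obtain $(\cL^1_T,\cL^2_T)$ by moving a loop to the other soup whenever an odd number of elements of $T$ are less than or equal to its level. This preserves $\P\otimes\P$. Put
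\[
(F^1_T,F^2_T)=\begin{cases}(F,\Sigma),&|T|\text{ even},\\(A\cup\Sigma,\Sigma\cup B),&|T|\text{ odd}.\end{cases}
\]
By the assumption on $A$ and $B$, the points of these sets are exchanged according to the same rule as the loops. For $\alpha=1,2$, let $K^\alpha_T$ be the set $K_{F^\alpha_T}$ built from $\cL^\alpha_T$. Define
\[
\cH(T)=u\capa(K^1_T)+u\capa(K^2_T).
\]
The mean of $e^{-\cH(T)}$ is $W(F)W(\Sigma)$ for even $|T|$, and $W(A\cup\Sigma)W(\Sigma\cup B)$ for odd $|T|$. Let $\Q=\P_F\otimes\P_\Sigma$, whose density is proportional to $e^{-\cH(\emptyset)}$.

\emph{Step 2: a likely event.} In case (i) let $R=M$, and in case (ii) let $R=n^{160}$. Let $\mathcal E$ be the event that the following hold for $\alpha=1,2$ and all $j\in\cJ$.
\begin{itemize}
\item[(E1)] For $|T|\le2$ and $x\in F$, the cluster of $x$ in $\cL^\alpha_T$ has width at most $\frac1{10}(R\vee\dist(\ell(x),\cJ))$.
\item[(E2)] For $T\subset\{j\}$, the set $K_{F\cap V(j,4R)}$ built from $\cL^\alpha_T$ has capacity at most $R^{12}/u$.
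\item[(E3)] For dyadic $k\ge R$, one has $u\capa(K^\alpha_\emptyset\cap V(j,k))\le k^{1+\delta}$.
\end{itemize}
The failures of (E1) and (E2) are increasing events. They are therefore less likely under $\Q$ than under $\P\otimes\P$, where each $\cL^\alpha_T$ is an ordinary soup. We bound them using \eqref{eq:G1}, \eqref{eq:q} and \eqref{eq:qcons}, decomposing dyadically in the distance to $\cJ$ for (E1). For (E3) we use \eqref{eq:G2}. This gives
\begin{equation}\label{eq:E}
\Q(\mathcal E^{\mathsf c})\le Cn^3R^{-\delta/2}\le CM^{-\delta/2}.
\end{equation}

\emph{Step 3: on $\mathcal E$, exchanges act locally.} Let $T\subset\cJ$ be arbitrary, let $x\in F$, and let $j_i$ be a level nearest to $\ell(x)$. The soup $\cL^\alpha_T$ agrees with one of the two soups $\cL^\beta_{T\cap\{j_i\}}$ on loops with level in $[j_{i-1},j_{i+1})$, where $j_0=-\infty$ and $j_{n+1}=\infty$. We claim that $x$ has the same cluster in both.

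By (E1), the cluster in the latter soup lies strictly between the levels $j_{i-1}$ and $j_{i+1}$. So its loops belong to $\cL^\alpha_T$. Any further loop of $\cL^\alpha_T$ meeting it has level below $j_{i-1}$. That loop and the cluster would then belong to a common soup $\cL^{\beta'}_{T'}$ with $T'\subset\{j_{i-1},j_i\}$, contradicting (E1). This proves the claim.

If moreover $|\ell(x)-j_i|\ge R$, then by (E1) none of these clusters of $x$ reaches the level $j_i$. They are then the clusters of $x$ in $\cL^1$ or $\cL^2$. We draw three conclusions.
\begin{itemize}
\item[(a)] Outside $\bigcup_jV(j,2R)$, each $K^\alpha_T$ is contained in $K^1_\emptyset\cup K^2_\emptyset$. Its part in each $V(j,2R)$ has capacity at most $R^{12}/u$.
\item[(b)] Adding a new level $j$ to $T$ leaves the parts of $K^1_T,K^2_T$ in $\{\ell\le j-2R\}$ unchanged, and interchanges their parts in $\{\ell\ge j+2R\}$.
\item[(c)] In case (ii), the unordered pair $\{K^1_T\cap V(j,\Lambda/3),K^2_T\cap V(j,\Lambda/3)\}$ depends on $T$ only through $T\cap\{j\}$.
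\end{itemize}
Put $\Gamma_j(K)=\capa(K)-\capa(K\cap\{\ell\le j-2R\})-\capa(K\cap\{\ell\ge j+2R\})$. By (b), for $j\notin T$,
\begin{equation}\label{eq:incr}
\cH(T\cup\{j\})-\cH(T)=u\sum_{\alpha=1,2}\big(\Gamma_j(K^\alpha_{T\cup\{j\}})-\Gamma_j(K^\alpha_T)\big).
\end{equation}

\emph{Step 4: proof of (i).} The quantity $\Gamma_j(K)$ is at most $\capa(K\cap V(j,2R))$. It is at least $-\mathfrak m(K^-,K^+)$, where $K^\pm$ are the two outer parts of $K$. Consider pairs of points on opposite sides, and group them by the larger of their two level distances to $j$. By \eqref{eq:m}, (a) and (E3), the four sets in \eqref{eq:incr} satisfy
\begin{equation}\label{eq:sum}
u\,\mathfrak m(K^-,K^+)\le C\sum_{k\ge R\text{ dyadic}}\frac{k^{2+2\delta}}{u(k\xi)^\nu}\le CR^{-9/10}.
\end{equation}
Here we used \eqref{eq:scale} and $\nu\ge3$. So $\Delta_j=\cH(\{j\})-\cH(\emptyset)$ satisfies
\begin{equation}\label{eq:Delta}
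\Q(|\Delta_j|\le5M^{12})\ge1-CM^{-\delta/2}\ge\tfrac12 .
\end{equation}
Since $e^{-I(A,B|\Sigma)}$ is the $\Q$-mean of $e^{-\Delta_j}$, (i) follows.

\emph{Step 5: proof of (ii).} Work on $\mathcal E$. Since $nR^{12}\le\Lambda/3$, (a) and (E3) give $u\capa(K^\alpha_T\cap V(j,k))\le Ck^{1+\delta}$ for all $T$ and all $k\ge\Lambda/3$.

Write $\Gamma_j(K)$ as an integral over trajectories, and replace $K$ by $K\cap V(j,\Lambda/3)$. The integrand changes only if the trajectory meets $K\setminus V(j,\Lambda/3)$ on one side of $j$, and also meets $K$ in $V(j,2R)$ or on the other side. As in \eqref{eq:sum}, this changes $u\Gamma_j(K^\alpha_T)$ by at most $C\Lambda^{-9/10}$. By (c), the increment \eqref{eq:incr} is thus within $C\Lambda^{-9/10}$ of $\Delta_j$. Hence
\begin{equation}\label{eq:additive}
\Big|\cH(T)-\cH(\emptyset)-\sum_{j\in T}\Delta_j\Big|\le Cn\Lambda^{-9/10}\le\frac1M\quad\text{for all }T\subset\cJ .
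\end{equation}

The bound \eqref{eq:Delta} applies to each $j\in\cJ$ separately. By Markov's inequality, with $\Q$-probability at least $1-CM^{-\delta/2}$, at least half of the levels have $|\Delta_j|\le5M^{12}$. In that case
\[
\frac{\big|\sum_T(-1)^{|T|}\prod_{j\in T}e^{-\Delta_j}\big|}{\sum_T\prod_{j\in T}e^{-\Delta_j}}=\prod_{j\in\cJ}\tanh\frac{|\Delta_j|}2\le\big(1-e^{-5M^{12}}\big)^{n/2}\le\frac1M .
\]
Together with \eqref{eq:E} and \eqref{eq:additive}, this shows that the event
\[
\mathcal G=\Big\{\sum_{|T|\text{ even}}e^{-\cH(T)}\le\Big(1+\frac CM\Big)\sum_{|T|\text{ odd}}e^{-\cH(T)}\Big\}
\]
has $\Q(\mathcal G)\ge1-CM^{-\delta/2}$. This event is invariant under exchanges with even $|T|$. Taking expectations under $\P\otimes\P$, we conclude that
\[
\Q(\mathcal G)\,W(F)W(\Sigma)=2^{1-n}\,\E\Big[\sum_{|T|\text{ even}}e^{-\cH(T)};\,\mathcal G\Big]\le\Big(1+\frac CM\Big)W(A\cup\Sigma)W(\Sigma\cup B).\qedhere
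\]
\end{proof}

\section{The law of a renewal step}\label{S:irr}

Consider a path $\gamma[0,n]$ and an integer $0<j<\ell(S_n)$. Let $t_j$ be the largest $t$ with $\gamma[0,t]\subset\{\ell<j\}$, and let $t_j'$ be the smallest $t$ with $\gamma[t,n]\subset\{\ell>j\}$. Then $t_j<t_j'$, and the first and last blocks of $\gamma[t_j,t_j']$ meet $\{\ell=j\}$. Let $D_j$ be the width of $\gamma[t_j,t_j']$. If $j$ is $M$-good, monotonicity of $W$ and Proposition~\ref{P:swap}(i) with $\Sigma=\emptyset$ give
\begin{equation}\label{eq:cut}
W[0,n]\le e^{M^{13}}\,W[0,t_j]\,W[t_j',n].
\end{equation}

\begin{Lemme}\label{L:cut}
For $M\ge M_0$ and $y\ge0$ there is $\pi:\Z^d\to[0,\infty)$, with $\sum_x\pi(x)e^{3|\ell(x)|}\le\exp\{M^{14}-cy^{1/5}\}$, such that for all $x$,
\[
\sum_nE_0\big[W[0,n]\,\#\{0<j<\ell(x):j\text{ is $M$-good},\,D_j\ge y\};\,S_n=x\big]\le(U*\pi*U)(x).
\]
This remains true if the sum on the left and the sum defining $U$ are both restricted to $n\le n_0$.
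\end{Lemme}

\begin{proof}
Apply \eqref{eq:cut} and sum separately over the three parts of the path. The outer parts give the two factors $U$.

Shift the middle part to the origin, call it $\gamma[0,p]$, and let $D$ be its width. Let $\omega$ be the sum of the widths of its first and last blocks. All exponential moments of $\omega$ are bounded. Given the three parts, there are at most $1+\omega$ choices of $j$. Moreover $|\ell(S_p)|\le\omega$ and $D\ge y$, and \eqref{eq:G3} gives $p\le(2(D\vee M))^{9/5}$. So we may take
\[
\pi(x)=e^{M^{13}}\sum_{p\ge1}E_0\big[1+\omega;\ S_p=x,\ |\ell(x)|\le\omega,\ D\ge y,\ p\le(2(D\vee M))^{9/5}\big].
\]
The bound on $\pi$ follows from the Cauchy--Schwarz inequality and the estimate $P_0(D\ge z)\le Ce^{-c\min(z,z^2/p)}$.
\end{proof}

Let $\sP$ be the measure on pieces that gives weight $J(\gamma[0,n])e^{\ell(S_n)}\,dP_0$ to paths of $n\geq 1$ blocks. Under $\sP$, we write $\xi Y$ for the displacement of the piece, $\ell$ for its level increment and $Z$ for its size. Thus $\xi Y$ has law $J_1$, and $|Y|\le Z$.

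\begin{Prop}\label{P:tail}
There is $\pi\ge0$ with $\sum_x\pi(x)e^{3|\ell(x)|}\le C$ and
\begin{equation}\label{eq:SL}
\ell^+U\le U*\pi*U .
\end{equation}
Moreover $\sP$ is a probability measure, $\sE[\ell]\asymp1$, and
\begin{equation}\label{eq:tail}
\sE[Z;\,Z\ge L]\le C(\log L)^{-c},\qquad L\ge2 .
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1: the mean.} Let $N=\lceil\ell(x)\rceil\ge4$, and let $M$ be a large constant. An $N$-typical path to $x$ has at least $N/2$ good levels in $(0,\ell(x))$. So Lemma~\ref{L:cut} with $y=0$ bounds the contribution of such paths to $\ell^+U$. By Lemma~\ref{L:typ} and \eqref{eq:J}, the contribution $\pi'$ of all other paths, including those with $N<4$, satisfies $\sum_x\pi'(x)e^{3|\ell(x)|}\le C$. Since $\pi'\le U*\pi'*U$, we obtain \eqref{eq:SL}. It also holds with the restriction $n\le n_0$.

Let $\chi(t)=\sum_xU_t(x)$. By \eqref{eq:SL}, its restricted version satisfies $\chi'\le C\chi^2$ on $[0,2]$. Also $\chi(t')=\infty$ for $t'>1$, because $t'\ell\notin\cB_a$. Integrate from $t<1$ to $t'$, and let $n_0\to\infty$ and then $t'\downarrow1$. This gives
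\[
1-\sum_xJ_t(x)=\frac1{\chi(t)}\le C(1-t).
\]
Letting $t\uparrow1$ shows that $\sP$ has mass one and that $\sE[\ell]\le C$. By \eqref{eq:J}, $\sE[\ell]\ge1-\sE[e^{-\ell}]\ge c$.

\emph{Step 2: renewals in most windows.} For $t\in[\frac12,1)$, write $\langle f\rangle_t=\sum_nE_0[W[0,n]e^{t\ell(S_n)}f]$, where we also average over the renewal times. By \eqref{eq:SL}, $\langle\ell(S_n)^+\rangle_t\le C\chi(t)^2$.

Now let $M\ge M_0$ be arbitrary. Call $j\in(0,\ell(S_n))$ \emph{fine} if it is $M$-good and $D_j\le M^{75}$. Lemmas~\ref{L:typ} and~\ref{L:cut} give
\begin{equation}\label{eq:nonfine}
\langle\#\{j\text{ not fine}\}\rangle_t\le CM^{-\delta/2}\chi(t)^2+C\chi(t).
\end{equation}
If $j$ is fine, then $\gamma[t_j,n]\subset\{\ell\ge j-M^{75}\}$. Also $\Phi(\gamma[t_j,t_j'])\le CM^{600}$, by \eqref{eq:G1} and \eqref{eq:qcons}. So \eqref{eq:pt} and \eqref{eq:cut} give $p_{t_j}\ge e^{-CM^{600}}$.

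Let $L=\lceil e^{M^{800}}\rceil$. A \emph{window} is an interval $(iL,(i+1)L)\subset(0,\ell(S_n))$, with $i$ an integer. Suppose that a window contains at least $L/2$ fine levels. We can then choose $k=\lceil e^{M^{700}}\rceil$ fine test levels in it, with $\lceil e^{M^{14}}\rceil$ further fine levels between consecutive ones, all at least $e^{M^{15}}$ apart. For two test levels $j<j'$, Proposition~\ref{P:swap}(ii) and \eqref{eq:pt} give $p_{t_j,t_{j'}}\le(1+CM^{-\delta/2})p_{t_j}p_{t_{j'}}$.

Apply Chebyshev's inequality to the sum over test levels of $1\{t_j\text{ is a renewal time}\}/p_{t_j}$. Given the path, the probability that no such $t_j$ is a renewal time is at most
\[
CM^{-\delta/2}+e^{CM^{600}}/k\le CM^{-\delta/2}.
\]

Say that a piece \emph{jumps} the window $(iL,(i+1)L)$ if it starts at a level at most $(i-1)L$ and ends at a level at least $(i+1)L$. For each fine $j$ in the window, $t_j$ then lies strictly inside the piece, so it is not a renewal time. Using \eqref{eq:nonfine} for the windows with fewer than $L/2$ fine levels, we get
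\begin{equation}\label{eq:jump}
L\,\langle\#\{\text{jumped windows}\}\rangle_t\le CM^{-\delta/2}\chi(t)^2+C\chi(t).
\end{equation}

\emph{Step 3: the tail.} Call a piece going from level $y$ to level $y'\ge y+10L$ \emph{exposed} if all earlier renewal points have level at most $y+L$, and all later ones have level at least $y'-L$. The intervals $[y+L,y'-L]$ of different exposed pieces are disjoint and contained in $[0,\ell(S_n)]$. Each contains at least $(y'-y)/(2L)$ jumped windows.

Since $J$ has mass at most one, the sequences of steps whose level ever drops below $-L$ have total $J_t$-weight at most $e^{-tL}\chi(t)\le\chi(t)/2$. Apply this to the steps after a given piece and, in reverse order, to the steps before it. The left-hand side of \eqref{eq:jump} is then at least
\[
\tfrac18\chi(t)^2\sum_{x:\,\ell(x)\ge10L}\ell(x)J_t(x).
\]
As $t\uparrow1$, $\chi(t)\to\infty$. Hence $\sE[\ell;\ell\ge10L]\le CM^{-\delta/2}\le C(\log L)^{-c}$.

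Finally $J(\gamma[0,n])\le W[0,n]$, so Lemma~\ref{L:apriori} gives $\sP(Z\ge y)\le\sP(\ell\ge cy)+Ce^{-cy}$. This proves \eqref{eq:tail}.
\end{proof}

The bound \eqref{eq:tail} is barely more than a first moment. Because it holds uniformly over $\partial\cB_a$, it nevertheless controls the transverse variance. Let $v=\sE[Y]$.

\begin{Lemme}\label{L:var}
For every unit vector $e\perp v$ one has $\sE[(e\cdot Y)^2]\le C$. If $x\ne0$ and $\ell(x)=|x|_a$, then $x$ is a positive multiple of $v$.
\end{Lemme}

\begin{proof}
Write $y=e\cdot Y$. For $k\ge0$, let $s_k$ be the largest $s$ such that both forms $x\mapsto(1-2^{-k})\ell(x)\pm s\,e\cdot x/\xi$ belong to $\cB_a$. Since $\cB_a$ is convex and symmetric, $s_0\asymp1$, $s_k$ is non-increasing and $2^ks_k$ is non-decreasing. Put $d_k=2^{-k}s_k^{-2}\le C2^k$. We will show that $d_k\le C$.

By convexity, \eqref{eq:tail} yields for every $\ell'\in\cB_a$ that
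\begin{equation}\label{eq:tail2}
\sum_{|x|\ge L\xi}J(x)e^{\ell'(x)}\le CL^{-1}(\log L)^{-c}.
\end{equation}
Let $A_0=\{|Y|\le1\}$ and $A_i=\{2^{i-1}<|Y|\le2^i\}$ for $i\geq 1$. On $A_i$ we have $2^{-i}|\ell|\le C$, so \eqref{eq:tail2} gives
\begin{equation}\label{eq:expi}
\sE[e^{s_i|y|};A_i]\le C2^{-i}.
\end{equation}
Put $\beta_i=2^i\sE[1+s_i^2y^2;A_i]$. For $z\ge0$ one has $z^2\le C\log^2(i+2)+C(i+2)^{-2}e^z$. With \eqref{eq:expi} and \eqref{eq:tail}, this gives $\sum_{i\ge i_0}\beta_i\le C(1+i_0)^{-c}$ for all $i_0\geq 0$.

It suffices to bound $d_k$ when $d_k=\max_{i\le k}d_i$. One of the two forms defining $s_k$ lies on $\partial\cB_a$. By Proposition~\ref{P:tail} for that form, $\sE[e^Q]=1$, where $Q=\pm s_ky-2^{-k}\ell$ with the appropriate sign. With $f(z)=|z|\wedge z^2$, we get
\begin{equation}\label{eq:three}
c2^{-k}\le\sE[e^Q-1-Q]\le C\sE[f(s_ky)]+C\sE[f(2^{-k}\ell)]+\sE[e^Q;Q>1].
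\end{equation}
Fix a large $i_0$, and let $k>i_0$. Splitting over the events $A_i$,
\[
2^k\sE[f(s_ky)]\le\sum_{i\le k}\beta_i\frac{d_i}{d_k}+\sum_{i>k}\beta_i\le\frac{C2^{i_0}}{d_k}+Ci_0^{-c}.
\]
By \eqref{eq:tail}, $2^k\sE[f(2^{-k}\ell)]\to0$ uniformly as $k\to\infty$. By \eqref{eq:tail2}, the same holds for $2^k\sE[e^Q;|Y|>2^{k-i_0}]$.

It remains to consider $A_i\cap\{Q>1\}$ for $i\le k-i_0$. There $s_k|y|\ge\frac12$, and $d_i\le d_k$ means that $s_i\ge2^{(k-i)/2}s_k$. So $e^Q\le2e^{s_i|y|}\exp\{-2^{(k-i)/2-2}\}$. By \eqref{eq:expi}, these events contribute at most $C2^{-k}/i_0$ to \eqref{eq:three}.

Choosing first $i_0$ and then $k$ large, we conclude that $d_k\le C$. Hence $\sE[y^2]\le\sum_i\beta_id_i\le C$.

If $\ell(x)=|x|_a$, the definition of $s_k$ gives $s_k|e\cdot x|/\xi\le2^{-k}\ell(x)$. Since $s_k\ge c2^{-k/2}$, this forces $e\cdot x=0$. Both $x$ and $v$ have positive level, which proves the last claim.
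\end{proof}

\section{Denouement}\label{S:den}

\begin{proof}[Proof of \eqref{eq:maintau}]
For $|x|\le M\xi$, Lemma~\ref{L:block}(i) gives $G(x)\ge c(M)|x|^{2-d}$, and always $G\le g(0,\cdot)$. By \eqref{eq:tauG}, it thus suffices to show that
\begin{equation}\label{eq:goal}
G(x)\asymp\xi^{2-d}N^{-(d-1)/2}e^{-N}\quad\text{when $N=|x|_a$ is large}.
\end{equation}
Choose $\ell\in\partial\cB_a$ with $\ell(x)=N$. Since $W$ is decreasing and $\Phi$ is subadditive,
\begin{equation}\label{eq:GU}
c\xi^{2-d}\,U(x+\square)\le G(x)\le\int_0^{\xi^2}P_0(X_t=x)\,dt+\sum_zU(z)\int_{\xi^2}^{2\xi^2}P_z(X_t=x)\,dt ,
\end{equation}
where the lower bound uses Lemma~\ref{L:block}(i). By standard heat kernel bounds, \eqref{eq:goal} follows from two estimates:
\begin{equation}\label{eq:two}
U_1(z+\square)\le C(1+\ell(z)^+)^{-(d-1)/2}\ \text{ for all }z,\qquad U_1(x+\square)\ge cN^{-(d-1)/2}.
\end{equation}

\emph{Upper bound.} Write $\|f\|=\sup_zf(z+\square)$. By \eqref{eq:slab} we may assume that $N'=\ell(z)$ is large. Let $t=1-1/N'$. For $b\ge1$ one has $\upsilon^{*b}(y)\le C(\xi\sqrt b)^{-d}e^{-|y|/(\xi\sqrt b)}$. So \eqref{eq:slab} gives $\|\upsilon^{*b}*U_t\|\le C(1+b)^{-(d-1)/2}$ for all $b\ge0$.

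The measure $J_t$ has mass at most $1-c/N'$ and dominates $c\upsilon$. Conditioning on the binomial number of steps drawn from $\upsilon$, we get
\[
\|J_t^{*k}*U_t\|\le Ce^{-ck/N'}k^{-(d-1)/2},\qquad k\ge1 .
\]
Since $U_t^{*(d+1)}=\sum_k\binom{k+d}dJ_t^{*k}\le\delta_0+C\sum_{k\text{ dyadic}}k^dJ_t^{*k}*U_t$, it follows that $\|U_t^{*(d+1)}\|\le C(N')^{d-(d-1)/2}$.

Now iterate \eqref{eq:SL} $d$ times, using $U\ge\delta_0$ and $\ell^+(f*f')\le(\ell^+f)*f'+f*(\ell^+f')$. This gives $(\ell^+)^dU\le U^{*(d+1)}*\pi_d$ for some $\pi_d\geq 0$ with $\sum_y\pi_d(y)e^{|\ell(y)|}\le C$. Hence $(N')^dU_1(z+\square)\le C\|U_t^{*(d+1)}\|$, which proves the first bound in \eqref{eq:two}.

\emph{Lower bound.} Let $z^\perp$ be the component of $z$ orthogonal to $v$. By Lemma~\ref{L:var}, $x^\perp=0$. Since $\sE[\ell]\ge c$ and $|v|\le C$, we have $|z|\le C(|z^\perp|+\xi|\ell(z)|)$ for all $z$. We claim that if $N/2\le\ell(z)\le2N$ and $|z^\perp|\le C\xi\sqrt N$, then
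\begin{equation}\label{eq:ball}
U_1\big(B(z,C'\xi\sqrt N)\big)\ge c\sqrt N .
\end{equation}
Indeed, $U_1$ is the Green function of the walk with step law $J_1$. Each of the following events has probability at least $9/10$ when the constants and $N$ are large.
\begin{itemize}
\item The walk passes the level $\ell(z)$ within $CN$ steps. This follows from \eqref{eq:slab} and \eqref{eq:J}.
\item It overshoots this level by at most $\sqrt N$. By \eqref{eq:slab}, this fails with probability at most $C\sE[\ell;\ell\ge\sqrt N]$.
\item Its component orthogonal to $v$ stays below $C\xi\sqrt N$ during the first $CN$ steps. This follows from Lemma~\ref{L:var} and Kolmogorov's inequality.
\item It moves by at most $C\xi\sqrt N$ during the $\sqrt N$ steps after the passage. This follows from $\sE|Y|\le C$.
\end{itemize}
This proves \eqref{eq:ball}.

Let $k=\lfloor\eta N\rfloor$ for a small constant $\eta$, and use $U_1\ge J_1^{*k}*U_1$. Write $J_1$ as a mixture that gives weight $c$ to $\upsilon$. Among $k$ steps, let $b$ be the number drawn from $\upsilon$, and let $\Xi$ be the sum of the others. As $\upsilon$ is centered, so is $\Xi^\perp$. With probability at least $1/2$, we have $b\ge cN$ and the point $z=x-\Xi$ satisfies the assumptions of \eqref{eq:ball}. In that case $\upsilon^{*b}\ge c(\xi\sqrt N)^{-d}$ on $B(0,2C'\xi\sqrt N)\cap\Z^d$, by the local central limit theorem. Hence $U_1(x+\square)\ge cN^{-d/2}\sqrt N$.
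\end{proof}

\begin{proof}[Proof of \eqref{eq:mainpsi}]
By \eqref{eq:window} we may assume that $N=r|e_1|_a$ is large. By convexity and reflection symmetry, $\ell(x)=|e_1|_ax_1$ belongs to $\partial\cB_a$. Let $\varsigma_N=\min\{n:\ell(S_n)\ge N\}$.

In \eqref{eq:psiup}, continue the walk for a duration in $[\xi^2,2\xi^2]$, up to a block time. By Lemma~\ref{L:block}(i) it ends in $H_r$ at a bounded cost. Together with \eqref{eq:slab}, this gives for all $d\ge4$
\begin{equation}\label{eq:psiy}
\psi(a,r)\le Ca\,E_0\big[W[0,\varsigma_N]\big]\le Ca\,U(\ell\ge N)\le Cae^{-N}.
\end{equation}

For the lower bound, let $\mathfrak p(A)=\P(K_A\cap H_r\ne\emptyset)$, which is subadditive in $A$. Consider a piece of size $Z$ started at level $N-y$, with $y$ large. By \eqref{eq:q}, there is $C_3$ such that if $C_3Z<y$, then the piece stays below level $N-y/2$ and has $\mathfrak p\le(C_3Z/y)^\zeta$.

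Concatenate independent pieces with law $\sP$ until the level at a renewal time first reaches $N-2M$. By \eqref{eq:slab}, the sum of $1\wedge(C_3Z/y)^\zeta$ over these pieces has mean at most
\[
C\sum_{y\ge2M}\sE\big[1\wedge(Z/y)^\zeta\big]\le C\sE\big[Z\,(1\wedge(Z/M)^{\zeta-1})\big].
\]
By \eqref{eq:tail}, and since $\zeta>1$, this is at most $1/8$ for a large constant $M$. So with probability at least $1/2$, the path built so far stays below level $N-M$ and has $\mathfrak p\le1/4$.

By Lemma~\ref{L:block}, a piece consists of a single block with $\ell\ge1$ and $Z\le C$ with probability at least $c$. With probability at least $c(M)$, the walk continues with such pieces until it reaches the level $N-M$. They add at most $CM^{1-\zeta}\le1/4$ to $\mathfrak p$, and $\varsigma=\varsigma_{N-M}$ is then a renewal time. Removing the factor $e^{\ell(S_\varsigma)}\le e^N$ from $\sP$, we get
\[
E_0\big[W[0,\varsigma];\,\mathfrak p(\gamma[0,\varsigma])\le\tfrac12\big]\ge ce^{-N}.
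\]
Apply \eqref{eq:super} with $H=H_r$ and $\sigma=\varsigma\xi^2\wedge\sigma_{H_r}$. Since $\Psi(S_\varsigma)\ge c\psi(a,CM\xi)\ge ca$ by \eqref{eq:window}, this gives $\psi(a,r)\ge cae^{-N}$. The proof of Theorem~\ref{T:main} is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:low}(i)]
By the FKG inequality and reflection, $\tau_a^\tr$ is supermultiplicative and $\tau_a^\tr(0,2x_1e_1)\ge\tau_a^\tr(0,x)^2$. So the limit $\mu(a)$ exists and $\tau_a^\tr(0,x)\le e^{-\mu(a)|x|_\infty}$. By \eqref{eq:tauG} and the lower bound in \eqref{eq:GU}, which also holds for $d=4$, we get $\sum_xU(x)e^{tx_1}<\infty$ for $0\le t<\mu(a)$. Hence $\mu(a)\le|e_1|_a$, and \eqref{eq:psiy} gives equality. By \eqref{eq:psiy}, it remains to show that $E_0[W[0,\varsigma_N]]\le CN^{-c}e^{-N}$ for large $N$.

Call a path from the origin \emph{$k$-rich} if, before leaving $B(0,k\xi)$, it contains at least $\eta k$ subsets $A_i$ with
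\begin{equation}\label{eq:rich}
\P_{A_i}\big(u\capa(K_{A_i}\cap B(z_i,\xi))\ge\eta\big)\ge\eta,
\end{equation}
for points $z_i$ whose norms lie in $[k\xi/2,3k\xi/4]$ and are at least $3\xi$ apart. We claim that for any $M$ there is $\eta>0$ such that, for large $k$, the walk is $k$-rich with probability at least $1-e^{-Mk}$.

Let $\varepsilon=\varepsilon(M)$ be small. If $\xi\le1/\varepsilon$, single vertices satisfy \eqref{eq:rich}. Otherwise apply Lemma~\ref{L:fat} at height $a/\varepsilon$, whose scale is $\varepsilon\xi$. With probability at least $c_1/2$, a segment of duration $(\varepsilon\xi)^2$ gives the event in that lemma conditional probability at least $c_1/2$. On that event, $u$ times the capacity lies in $[c\varepsilon^2,C]$, so such a segment satisfies \eqref{eq:rich}. Starting segments on $ck/\varepsilon$ successive spheres gives that many independent attempts, and the claim follows.

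Let $A=\gamma[0,\varsigma_N]$, and let $B$ be an independent copy started at the endpoint of $A$. Let $k\in[N^{1/2},N^{3/4}]$ be dyadic. Cut $B$ at its first block time at distance more than $k\xi$ from its start, and bound the weight of the remainder by \eqref{eq:slab}. With the Cauchy--Schwarz inequality and $M$ large, this gives
\[
E_0[W(B);\,B\text{ not $k$-rich}]\le Ce^{-N+Ck-Mk/2}\le Ce^{-N-k}.
\]
The same argument applies to the time reversal of $A$.

Suppose that $B$ and the reversal of $A$ are $k$-rich around their common point for all these $k$. The set $K_{A\cup B}$ is dominated by the union of independent copies of $K_A$ and $K_B$. By Jensen's inequality,
\[
I(A,B\,|\,\emptyset)\ge u\,\E_A\otimes\E_B[\mathfrak m(K_A,K_B)].
\]
By Lemma~\ref{L:bhk}, under $\P_A$ each set $K_A\cap B(z_i,\xi)$ has capacity at least $\eta/u$ with probability at least $\eta$. When it does, put mass $c\eta/u$ on it, as before \eqref{eq:add}. The resulting measure $\mu_A$ has potential at most one. Define $\mu_B$ likewise.

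By \eqref{eq:m} and the maximum principle, $\mathfrak m(K_A,K_B)\ge\langle\mu_A,g\mu_B\rangle$. Each dyadic $k$ contributes at least $cu(\eta^3k/u)^2(k\xi)^{-2}\ge c$ to the mean of $u\langle\mu_A,g\mu_B\rangle$. Thus $W(A\cup B)\ge N^cW(A)W(B)$. Since $E_0[W(A\cup B)]\le U(\ell\ge2N)\le Ce^{-2N}$, we conclude that
\[
\big(e^NE_0[W[0,\varsigma_N]]-Ce^{-\sqrt N}\big)_+^2\le CN^{-c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:low}(ii)]
Here $g(0,x)=(4\pi|x|)^{-1}+O(|x|^{-2})$ and $2\pi ur=\pi\lambda$. Let $n=\lceil M\lambda/\log^2\lambda\rceil$ for a large constant $M$, and let $w=r/n\asymp\xi\log^2\lambda$. The claim is that both ratios equal $\exp\{-\pi\lambda/\log n+O(n)\}$.

\emph{Upper bounds.} For $1\le i<n$, let $A_i$ be the set of vertices visited from the first time $|X|\ge(i-\frac12)w$ until the walk has moved by $w/8$. The variables $Y_i=w/\capa(A_i)$ are independent, and $P_0(Y_i>t)\le Ce^{-ct}$ by \cite[Lemma 5.3]{DPR}. Let $\bar Y$ be their average.

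The average of the normalized equilibrium measures of the $A_i$ has energy at most $(\log n+C+C\bar Y)/(2\pi r)$. Therefore
\[
u\capa\Big(\bigcup_iA_i\Big)\ge\frac{\pi\lambda}{\log n}-\frac{C\lambda}{\log^2n}(1+\bar Y)\ge\frac{\pi\lambda}{\log n}-\frac CM\sum_i(1+Y_i).
\]
Let $\sigma$ be the exit time of $B(0,r-w)$. For $M$ large we get $E_0[W(\cR[0,\sigma])]\le\exp\{-\pi\lambda/\log n+Cn\}$. For $\psi$, insert this in \eqref{eq:psiup}. For $\tau^\tr$, use \eqref{eq:tauG} and the bound $G(y)\le Cw^{-1}E_0[W(\cR[0,\sigma])]$ for $y\sim x$. The remaining factors are powers of $\lambda$, which are absorbed in $e^{Cn}$.

\emph{Lower bounds.} Let $\mathbb T$ be the $w$-neighborhood of a segment of length $r$, and let $\mathbb T'$ be its $Cw$-neighborhood. Cover $\mathbb T$ by $Cn$ balls of radius $2w$. By \eqref{eq:cross} and Harris' inequality, $\P(K_{\mathbb T}\subset\mathbb T')\ge e^{-Cn}$. Hence $W(\mathbb T)\ge e^{-Cn-u\capa(\mathbb T')}$.

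To bound this capacity, move the length measure on the segment to the nearest vertices. At a point of $\mathbb T'$ at distance $s$ from the nearer endpoint, its potential is at least
\[
\frac1{4\pi}\Big(2\log n-\log\frac r{s\vee w}\Big)-C .
\]
The same comparison shows that a portion of $\mathbb T'$ of length $s\ge w$ has capacity at most $Cs/\log(2s/w)$. Summing over dyadic $s$, the integral of $\log(r/(s\vee w))$ against $e_{\mathbb T'}$ is at most $Cr/\log n$. The integral of the potential against $e_{\mathbb T'}$ equals $r$. It follows that
\[
\capa(\mathbb T')\le\frac{2\pi r}{\log n-C},\qquad\text{and so}\qquad W(\mathbb T)\ge\exp\Big\{-\frac{\pi\lambda}{\log n}-Cn\Big\}.
\]

For the segment $[0,x]$, the Green function killed outside $\mathbb T$ is at least $w^{-1}e^{-Cn}$ at $(0,x)$. Thus $G(x)\ge w^{-1}e^{-Cn}W(\mathbb T)$, which is the bound for $\tau^\tr$.

For $\psi$, take the segment $[0,re_1]$ and apply \eqref{eq:super} with $H=H_r$ and $\sigma=\sigma_{H_{r-C'w}}$, where $C'$ is large. The walk stays in $\mathbb T$ up to $\sigma$ with probability at least $e^{-Cn}$. On this event, the covering argument above gives $\P(K_\cR\cap H_r=\emptyset)\ge e^{-Cn}$. Finally $\Psi(X_\sigma)\ge c\psi(0,r)e^{-Cw/\xi}$ by \eqref{eq:window}, and $w/\xi\le Cn$. This completes the proof.
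\end{proof}

\end{document}
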